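\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Err}{\mathrm{Error}}

\begin{document}

\title{Extreme Biases in the Distribution of Consecutive Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemke Oliver and Soundararajan conjectured a formula for the frequency with
which consecutive primes fall in the classes $a$ and $b$ modulo $q$. When $q$
is a large prime and $a\not\equiv b$, the bias in this formula is governed by a
number $C(b-a)$. They showed that the proportion of $k \bmod q$ with
$C(k)>\frac12e^\gamma V$ decays doubly exponentially in $V$, but their upper
and lower bounds have exponents of different orders of magnitude. They also
conjectured that $C(k)$ reaches $(\frac12e^\gamma-\epsilon)\log\log q$.

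In this paper we prove, unconditionally, that this proportion is
$\exp(-(1+o(1))e^V)$ as $V\to\infty$, uniformly for
$V\le\log\log q-6\log\log\log q$, and we prove the conjecture on large values.
We also identify the source of the large biases: almost every $k$ that is
counted is small compared with $q$ and is divisible by almost all primes up to
$e^V$. The same results hold for the Fourier transform of the Dedekind sums.

\medskip\noindent{\it Key words and phrases:} consecutive primes, prime biases,
Dedekind sums, large deviations.
\end{abstract}

\maketitle

\section{Introduction and Summary.}

In 2016 Lemke Oliver and Soundararajan \cite{LS1} noticed that consecutive
primes are spread very unevenly over pairs of residue classes. Among the first
hundred million primes, for example, a prime ending in the digit 1 is followed
by another such prime less than 19\% of the time. Starting from the
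Hardy--Littlewood conjectures, they predicted that the number of primes
$p_n\le x$ with $p_n\equiv a$ and $p_{n+1}\equiv b \bmod q$ is
\[
\frac{\operatorname{li}(x)}{\phi(q)^2}\Big(1+c_1(q;a,b)\frac{\log\log x}{\log x}
+\frac{c_2(q;a,b)+o(1)}{\log x}\Big).
\]
The constant $c_1$ depends only on $q$ and on whether $a\equiv b$. All finer
differences between the patterns are therefore carried by $c_2$, which is a much
more complicated quantity.

The same authors studied $c_2$ in a second paper \cite{LS2}. Let $q$ be a large
prime, and for $1\le k<q$ define
\begin{equation}\label{Cdef}
C(k)=\frac1{q-1}\sum_{\chi\ne\chi_0}\overline{\chi(k)}\,L(0,\chi)L(1,\chi)
\prod_{p\ne q}\Big(1-\frac{(1-\chi(p))^2}{(p-1)^2}\Big),
\end{equation}
where $\chi$ runs over the nonprincipal characters modulo $q$. This is a real,
odd function of $k\bmod q$, and $c_2(q;a,b)/q=C(b-a)+o(1)$ when $a\not\equiv b$.
Let $D(k)$ be defined by \eqref{Cdef} with the product over $p$ omitted. As
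observed in \cite{LS2}, we have $D(k)=-\pi i\,\hat s_q(k)$, where
$\hat s_q(k)=q^{-1}\sum_{a\bmod q}s(a,q)e^{2\pi iak/q}$ is the Fourier transform
of the classical Dedekind sums.

To measure how often the bias is large, put
\[
\Psi_q(V)=\frac1q\,\#\Big\{1\le k<q\colon C(k)>\frac{e^\gamma}2V\Big\},
\]
where $\gamma$ is Euler's constant. Lemke Oliver and Soundararajan proved that
$C(k)$ has a continuous limiting distribution as $q\to\infty$, and that
\begin{equation}\label{old}
\exp(-A_2e^V\log V)\le\Psi_q(V)\le\exp(-A_1e^V/V)
\end{equation}
for $e\le V\le(\frac12-\epsilon)\log\log q$ and certain constants $A_1,A_2>0$.
They remarked that the factor $\log V$ can be removed, but that a gap between the
two bounds would remain. They showed that
$\max_kC(k)\ge(\frac14e^\gamma-\epsilon)\log\log q$, and conjectured that
$\frac14$ can be replaced by $\frac12$. They obtained parallel results for
$D(k)$. To our knowledge, neither the gap nor the conjecture has been resolved
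in the literature.

The upper bound in \eqref{old} has the shape that is known to be correct for
the values $L(1,\chi_d)$, by work of Granville and Soundararajan \cite{GS}, and
for maxima of character sums, by work of Bober, Goldmakher, Granville, and
Koukoulopoulos \cite{BGGK}. Our main theorem shows that this shape is not
correct for $C(k)$. It determines the exponent asymptotically, in a range of $V$
about twice as long as before.

\begin{theorem}\label{tail}
There is an absolute constant $V_0$ such that, for all large primes $q$ and
uniformly for
\begin{equation}\label{range}
V_0\le V\le\log\log q-6\log\log\log q,
\end{equation}
we have
\[
\Psi_q(V)=\exp\Big(-e^V\Big(1+O\Big(\frac{(\log V)^2}V\Big)\Big)\Big).
\]
The same estimate holds with $D(k)$ in place of $C(k)$.
\end{theorem}

Letting $q\to\infty$ gives the same formula for the tails of the two limiting
distributions. Taking $V$ at the top of the range \eqref{range} proves the
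conjecture on large values. A direct argument gives a little more:

\begin{theorem}\label{max}
As $q\to\infty$ through primes,
\[
\max_{1\le k<q}C(k)\ge\frac{e^\gamma}2\big(\log\log q-\log2-o(1)\big),
\]
and the same inequality holds for $D(k)$.
\end{theorem}

We can also describe the differences $k$ at which the large biases occur.

\begin{theorem}\label{structure}
Let $q$ and $V$ be as in Theorem \ref{tail}. Among the integers $1\le k<q$ with
$C(k)>\frac12e^\gamma V$, all but a proportion at most $\exp(-e^V(\log V)^2/V)$
satisfy both
\[
k\ll\frac{(\log V)^2}V\,q\qquad\text{and}\qquad
\sum_{\substack{p\le e^V\\ p\nmid k}}\frac{\log p}p\ll\frac{\log V}{\sqrt V}.
\]
The same statement holds for $D(k)$.
\end{theorem}

In particular, such a $k$ is divisible by all but a proportion
$O(V^{-1/2}\log V)$ of the primes up to $e^V$. This explains the contrast with
$L(1,\chi_d)$. Prescribing the value $\chi_d(p)$ costs a bounded factor in
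probability, whereas requiring $p\mid k$ costs a factor $p$. The closer analogy
is with $n/\phi(n)$, whose tail was studied by Erd\H os \cite{E}: Weingartner
\cite{W} showed that the integers with $n/\phi(n)\ge e^\gamma V$ have density
$\exp(-e^V(1+O(V^{-2})))$.

Unlike $n/\phi(n)$, the function $C(k)$ is not a product of independent local
factors, and every residue class modulo $p$ contributes to it. The main step is
to show that these other classes offer no cheaper way of making $C(k)$ large.
This is done in Lemma \ref{key}, which bounds an exponential moment at a single
prime at the critical exponent $2e^{-\gamma}$, uniformly in the behavior of all
smaller primes.

In Section 2 we use this lemma to prove a tail estimate (Theorem \ref{model})
for a periodic function that approximates $C(k)$; its statement is postponed
until the notation is available. Section 3 bounds the errors in the
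approximation and completes the proof of Theorem \ref{tail}. Theorems \ref{max}
and \ref{structure} are proved in Section 4, and Section 5 lists some problems
that remain open. No unproved hypothesis is used in any of the proofs.

\section{Analytic Determination of the Tail Probability.}

Section 2.1 expresses $C(k)$ and $D(k)$ as series of sawtooth functions, and
Section 2.2 introduces the periodic approximation. The estimate at a single
prime is proved in Section 2.3, and the primes are combined in Section 2.4.

\subsection{Notation and background results.}
The letters $p$ and $\ell$ denote primes, and $P(n)$ is the largest prime factor
of $n$, with $P(1)=1$. A bar denotes the inverse modulo the denominator of the
fraction in which it appears. Implied constants are absolute, apart from a
possible dependence on $\epsilon$. We write $Q_t$ for the least common multiple
of the positive integers up to $t$, so that $\log Q_t=t+O(t/\log^2t)$ by the
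prime number theorem. Let $\psi(x)=\{x\}-\frac12$ for $x\notin\mathbb Z$ and
$\psi(x)=0$ for $x\in\mathbb Z$. We recall that
\begin{equation}\label{dist}
\sum_{j=0}^{d-1}\psi\Big(x+\frac jd\Big)=\psi(dx).
\end{equation}

We treat the two functions together by defining $S(k)$, a multiplicative
function $g$, and a constant $1\le\kappa\le2$ in one of the following ways:
\begin{itemize}
\item $S(k)=D(k)$, with $g(n)=1$ for all $n$ and $\kappa=1$;
\item $S(k)=C(2k)$, with $g$ supported on the odd squarefree integers,
$g(p)=p/(p-2)$ for odd $p$, and $\kappa=2\prod_{p\ne2,q}(1-(p-1)^{-2})$.
\end{itemize}
In both cases we put $w(n)=\kappa g(n)/n$. Note that $g(p^e)\le3$, that
$g(n)\ge1$ whenever $g(n)\ne0$, and that
$g(n)\ll(n/\phi(n))^2\ll(\log\log16n)^2$.

Write $g=1*g_1$. In the second case $g_1(2)=-1$, while $g_1(p)=2/(p-2)$ and
$g_1(p^2)=-p/(p-2)$ for odd $p$, and $g_1$ vanishes at all other prime powers.
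Thus $\sum_d|g_1(d)|d^{-3/4}\ll1$ in both cases, and so for $\chi\ne\chi_0$,
\begin{equation}\label{partial}
\Big|\sum_{n\le u}g(n)\chi(n)\Big|\le q\sum_{d\le u}|g_1(d)|\ll qu^{3/4}.
\end{equation}
The series $\sum w(n)\chi(n)$ therefore converges, and its value is
$\kappa L(1,\chi)\sum g_1(d)\chi(d)/d$. The factor at $p$ of the product in
\eqref{Cdef} is $2\chi(2)(1-\chi(2)/2)$ when $p=2$, and is
\[
\Big(1-\frac1{(p-1)^2}\Big)\Big(1-\frac{\chi(p)}p\Big)
\Big(1+\frac{\chi(p)}{p-2}\Big)
\]
otherwise. Since $L(0,\chi)=-\sum_{a\bmod q}\chi(a)\psi(a/q)$, orthogonality
gives the following representation, due to Lemke Oliver and Soundararajan
\cite{LS2}:
\begin{equation}\label{series}
S(k)=\frac1{q-1}\sum_{\chi\ne\chi_0}\overline{\chi(k)}\,L(0,\chi)
\sum_{n=1}^\infty w(n)\chi(n)
=-\sum_{(n,q)=1}w(n)\,\psi\Big(\frac{k\bar n}q\Big).
\end{equation}
The second equality holds term by term in $n$.

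We need three facts about the weights. Let $H(t)=\sum_{P(n)\le t}w(n)$. For
$2\le t<q$ we have $H(t)=(1+O(1/t))\prod_{p\le t}(1-1/p)^{-1}$ in both cases.
Hence, by Mertens' formula with the error term from the prime number theorem,
\begin{equation}\label{mertens}
H(t)=e^\gamma\log t+O\big((\log t)^{-2}\big).
\end{equation}
Next, inspecting the Euler factor at $\ell$ shows that
\begin{equation}\label{local}
\sum_{P(n)\le t,\ \ell^e\mid n}w(n)\le2\ell^{-e}H(t).
\end{equation}
Finally, if $P(n)\le t$ and $n\nmid Q_t$, then $n$ is divisible by some
$\ell^e>t$ with $e\ge2$. Therefore
\begin{equation}\label{powers}
\sum_{P(n)\le t,\ n\nmid Q_t}w(n)\ll t^{-1/2}\log t.
\end{equation}

\subsection{The periodic function $X$.}
Let $V$ be large, and set
\[
y=e^V,\qquad z=y/V^2,\qquad Y=yV^5,\qquad Q=Q_Y,\qquad \rho=(\log V)^2/V.
\]
We assume that $Y<q$. For a real number $x=a+\theta$, with $a$ an integer and
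$0<\theta<1$, define
\[
X(x)=-\sum_{n\mid Q}w(n)\,\psi\Big(\frac xn\Big)
=\sum_{n\mid Q}w(n)\Big(\frac12-\Big\{\frac xn\Big\}\Big).
\]
To record how far the terms fall short of their largest possible values, we also
define the nonnegative functions
\[
\delta_p(x)=\sum_{n\mid Q,\ P(n)=p}w(n)\Big\{\frac xn\Big\}
\qquad\text{and}\qquad
\Delta(x)=\kappa\theta+\sum_{p\le y}\Big(1-\frac py\Big)\delta_p(x).
\]
All of these functions have period $Q$. We regard them as random variables by
taking $x$ to be uniformly distributed modulo $Q$.

\subsection{An exponential moment at a single prime.}
The next lemma would be false with any larger constant in place of
$2e^{-\gamma}$, since a single value $|F(j)|$ can be as large as
$\frac12e^\gamma\log p+o(1)$.

\begin{lemma}\label{key}
Let $p<q$ be prime, let $\MM$ be a finite set of positive integers $m$ with
$P(m)<p$, and let $\alpha_m$ be arbitrary real numbers. Put
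\[
F(j)=\sum_{m\in\MM}w(m)\,\psi\Big(\alpha_m+\frac{j\bar m}p\Big).
\]
Then
\[
\frac1p\sum_{j\bmod p}\exp\big(2e^{-\gamma}|F(j)|\big)\ll(\log p)^7.
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is large. For $2\le M\le p$, let $G(j)$ be the part of
$F(j)$ with $m>M$. We first show that
\begin{equation}\label{Gbound}
\frac1p\sum_{j\bmod p}|G(j)|^2\ll\frac{(\log p)^6}M.
\end{equation}

Let $W_b$ be the sum of $w(m)$ over those $m\in\MM$ with $m>M$ and
$m\equiv b\bmod p$. The integers $m>\exp(2\log^2p)$ contribute at most
\[
p^{-2}\sum_{P(m)<p}w(m)m^{1/\log p}
\ll p^{-2}\prod_{\ell<p}\big(1+O(1/\ell)\big)\ll\frac1p .
\]
For the remaining $m$ we have $g(m)\ll\log p$, and the sum of their reciprocals
in one residue class is at most $1/M+(1+2\log^2p)/p$. Thus $W_b\ll(\log p)^3/M$.
Since $\sum_bW_b\le H(p)\ll\log p$, it follows that
$\sum_bW_b^2\ll(\log p)^4/M$.

Now expand
\[
\psi\Big(\alpha_m+\frac up\Big)=\sum_{|h|<p/2}c_m(h)e^{2\pi ihu/p}
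\qquad(u\in\mathbb Z).
\]
By \eqref{dist} we have $|c_m(0)|\le1/(2p)$. The left-hand side has total
variation at most 2 as $u$ runs once around $\mathbb Z/p\mathbb Z$, and so
$|c_m(h)|\le1/(2|h|)$ for $h\ne0$. For each $h\ne0$, orthogonality gives
\[
\frac1p\sum_{j\bmod p}\Big|\sum_{m\in\MM,\ m>M}w(m)c_m(h)
e^{2\pi ihj\bar m/p}\Big|^2\le\frac1{4h^2}\sum_bW_b^2 .
\]
The term $h=0$ contributes $O((\log p)/p)$ to $G(j)$. Summing over $h$ by the
triangle inequality in $L^2$, we obtain \eqref{Gbound}.

Let $v_1\ge\dots\ge v_p$ be the values $|F(j)|$ in decreasing order. We claim
that
\begin{equation}\label{vK}
\exp(2e^{-\gamma}v_K)\ll\frac pK(\log p)^6\qquad(1\le K\le p).
\end{equation}
Take $M$ to be the right-hand side of \eqref{vK}. If $M\ge p$, the claim follows
from \eqref{mertens} and the trivial bound $v_K\le\frac12H(p)$. Otherwise
\eqref{Gbound} gives $\sum_j|G(j)|^2\ll K$. Among the $K$ residues with the
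largest values of $|F(j)|$ there is then one with $G(j)\ll1$, and so
\[
v_K\le\tfrac12H(M)+O(1)=\tfrac12e^\gamma\log M+O(1).
\]
This proves \eqref{vK}, and the lemma follows on summing over $K$.
\end{proof}

\subsection{Analysis of the tail of $X$.}
We can now state the estimate that underlies both Theorem \ref{tail} and Theorem
\ref{structure}.

\begin{theorem}\label{model}
Let $V$ be sufficiently large, with $Y<q$. If $|U-V|\le10/V$ and $\omega\ge0$,
then
\begin{align}
\Pr\big(X>\tfrac12e^\gamma U\big)&\ge\exp\big(-y(1+O(1/V))\big),\label{lower}\\
\Pr\big(X>\tfrac12e^\gamma U,\ \Delta\ge\omega\big)
&\le\exp\big(-y(1+\omega+O(\rho))\big).\label{upper}
\end{align}
\end{theorem}

\begin{proof}
For the lower bound, let $t=\exp(V+20/V)$, and condition on the event that
$Q_t\mid a$ and $\theta<V^{-2}$. This event has probability $V^{-2}/Q_t$. If
$n\mid Q$ and $d=(n,Q_t)$, then $a\bmod n$ is uniformly distributed on the
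multiples of $d$. For each fixed $\theta$, the mean of $\frac12-\{x/n\}$ is
therefore
\[
\frac{d/2-\theta}n\ge(1-2V^{-2})\frac d{2n}>0.
\]
Keeping only the terms with $n\mid Q_t$, and using \eqref{mertens} and
\eqref{powers}, we find that the conditional mean of $X$ is at least
\[
\frac{1-2V^{-2}}2\sum_{n\mid Q_t}w(n)
=\frac{e^\gamma}2\Big(V+\frac{18}V+O(V^{-2})\Big)\ge\frac{e^\gamma}2U+\frac1V.
\]
Since $X\le\frac12H(Y)\le V$ always, the conditional probability that
$X>\frac12e^\gamma U$ is at least $V^{-2}$. As $\log Q_t=y(1+O(1/V))$, this
proves \eqref{lower}.

For the upper bound, write $\tau=2e^{-\gamma}$, and note that $\tau>1$. A prime
$z<p\le Y$ divides $Q$ exactly once, because $z>\sqrt Y$. For such a prime, put
\[
\MM_p=\{m\mid Q\colon P(m)<p\},\qquad
F_p(x)=-\sum_{m\in\MM_p}w(m)\,\psi\Big(\frac x{pm}\Big),\qquad
F_p^*=\frac12\sum_{m\in\MM_p}w(m).
\]
Sorting the divisors of $Q$ by their largest prime factor gives
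\begin{equation}\label{split}
X+\Delta=\frac12\sum_{n\mid Q,\ P(n)\le y}w(n)-\frac1y\sum_{p\le y}p\,\delta_p
+\sum_{y<p\le Y}\frac{g(p)}pF_p .
\end{equation}

We multiply \eqref{split} by $\tau y$ and consider the three terms. The first is
at most $yV+O(y/V^2)$, by \eqref{mertens}. In the second we discard the primes
$p\le z$, and for the others we use
\[
p\,\delta_p=g(p)(F_p^*-F_p)\ge F_p^*-F_p .
\]
By \eqref{mertens} and \eqref{powers} we have $\tau F_p^*=\log p+O(V^{-2})$, so
that $\tau\sum_{z<p\le y}F_p^*=y+O(y/V^2)$. In the third term we may replace
$g(p)$ by 1 at a cost of $O(yV\sum_{p>y}p^{-2})=O(V)$. Altogether,
\begin{equation}\label{pointwise}
\tau y(X+\Delta)\le y(V-1)+Z+O(y/V^2),
\end{equation}
where
\[
Z=\tau\sum_{z<p\le Y}u_pF_p\qquad\text{and}\qquad u_p=\min\{1,y/p\}.
\]

To bound the mean of $e^Z$, we remove the primes one at a time, beginning with
the largest. Let $R$ be the largest element of $\MM_p$, which is a multiple of
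all the others and is coprime to $p$. For an integer $j$, the translation
$x\mapsto x+jR$ preserves the uniform distribution and leaves $F_\ell$ unchanged
for every $z<\ell<p$. On the other hand,
\[
F_p(x+jR)=-\sum_{m\in\MM_p}w(m)\,\psi\Big(\frac x{pm}+\frac{jR\,\bar m}p\Big).
\]
Since $u_p\le1$, H\"older's inequality and Lemma \ref{key} show that, for every
$x$,
\[
\frac1p\sum_{j\bmod p}\exp\big(\tau u_pF_p(x+jR)\big)\le V^{8u_p}.
\]
Moreover $\sum_{z<p\le Y}u_p\le\pi(y)+y\sum_{y<p\le Y}1/p\ll(y\log V)/V$.
Consequently
\[
\mathbb E\,e^Z\le\prod_{z<p\le Y}V^{8u_p}\le\exp\big(O(\rho y)\big).
\]
If $X>\frac12e^\gamma U$ and $\Delta\ge\omega$, then \eqref{pointwise} forces
$Z\ge y(1+\omega)-O(y/V)$. Markov's inequality now gives \eqref{upper}.
\end{proof}

\section{Bounds for the Error Terms.}

In this section we compare $S(k)$ with $X$. Write $\LL=\log\log q$, and let $V$
lie in the range \eqref{range}, with $V_0$ sufficiently large. Then
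\begin{equation}\label{sizes}
V\le\LL,\qquad y\le\LL^{-6}\log q,\qquad Y\le\LL^{-1}\log q,\qquad
Q\le q^{1/10}.
\end{equation}
By the proportion of a set of residues we mean its cardinality divided by $q$.

For $1\le k<q$, choose $1\le u<q$ with $Qu\equiv k\bmod q$, and put $x_k=Qu/q$.
If $n\mid Q$, then $x_k/n\equiv k\bar n/q\bmod1$. The terms of \eqref{series}
with $n\mid Q$ therefore add up to $X(x_k)$.

Let $N_0=\exp(\LL^3)$ and $N_{j+1}=N_j^2$, and let $J$ be the least index with
$N_J>q^{1/8}$. Then $Q<N_J\le q^{1/4}$ and $J\le2\LL$. We divide most of the
remaining terms of \eqref{series} into three groups:
\begin{itemize}
\item $\Err_1(k)$ is the sum of the terms with $n>N_J$;
\item $\Err_2(k)$ is the sum of the terms with $N_0<n\le N_J$ and $n\nmid Q$;
\item $\Err_3(k)$ is the sum of the terms with $n\le N_0$ and $P(n)>Y$.
\end{itemize}
Every term left over has $P(n)\le Y$ and $n\nmid Q$, and so \eqref{powers} gives
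\begin{equation}\label{decomp}
S(k)=X(x_k)+\Err_1(k)+\Err_2(k)+\Err_3(k)+O(Y^{-1/2}\log Y).
\end{equation}

Lemmas \ref{trunc} and \ref{moment} below adapt arguments of Lemke Oliver and
Soundararajan \cite{LS2}. We extend their range of $V$ by using different
moments for different ranges of $n$, a device also used for character sums
in~\cite{BGGK}.

\subsection{Error due to truncating the series.}

\begin{lemma}\label{trunc}
For $1\le N\le q$ and any $\epsilon>0$,
\[
\frac1q\sum_{k=1}^{q-1}\Big|\sum_{n>N,\ (n,q)=1}w(n)\,
\psi\Big(\frac{k\bar n}q\Big)\Big|^2\ll\frac{q^\epsilon}N.
\]
\end{lemma}

\begin{proof}
The functional equation gives $L(0,\chi)\ll\sqrt q\log q$. By \eqref{series} and
Parseval's identity, the left-hand side is therefore
\[
\ll\frac{\log^2q}q\sum_{\chi\ne\chi_0}\Big|\sum_{n>N}w(n)\chi(n)\Big|^2 .
\]
By \eqref{partial} and partial summation, the terms with $n>q^8$ contribute
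$O(1/q)$ to the inner sum. For the others,
\[
\frac1{q-1}\sum_{\chi\bmod q}\Big|\sum_{N<n\le q^8}w(n)\chi(n)\Big|^2
=\sum_{b=1}^{q-1}\Big(\sum_{\substack{N<n\le q^8\\ n\equiv b\bmod q}}w(n)\Big)^2
\ll\frac{q^{\epsilon/2}}N,
\]
since each inner sum on the right is $O(q^{\epsilon/4}/N)$ and their total is
$O(q^{\epsilon/4})$.
\end{proof}

Taking $N=N_J$ and applying Chebyshev's inequality, we find that
\begin{equation}\label{E1}
|\Err_1(k)|\le1/V\quad\text{outside a set of proportion at most }q^{-1/10}.
\end{equation}

\subsection{A moment inequality.}
The other two errors require high moments.

\begin{lemma}\label{moment}
Let $h\ge2$ be even and let $N<q$. Let $c$ be a nonnegative multiplicative
function, and put $\beta_p=\sum_{e\ge1}c(p^e)$. Suppose that $h\beta_p\le1$ for
all $p>T$. If the real numbers $b(n)$ satisfy $|b(n)|\le Ac(n)$, then
\begin{multline*}
\frac1q\sum_{k\bmod q}\Big(\sum_{n\le N}b(n)\,\psi\Big(\frac{k\bar n}q\Big)\Big)^h\\
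\le A^h\prod_{p\le T}(1+\beta_p)^h\,
\exp\Big(\sum_{p>T}\Big(\frac{h\beta_p}p+h^2\beta_p^2\Big)\Big)
+\frac{2N^h}q\Big(\sum_{n\le N}|b(n)|\Big)^h .
\end{multline*}
\end{lemma}

\begin{proof}
Expand the power, fix $n_1,\dots,n_h\le N$, and let $M\le N^h$ be their least
common multiple. After the substitution $k\equiv Mu\bmod q$, the mean of
$\prod_i\psi(k\bar n_i/q)$ becomes a Riemann sum, at the points $t=u/q$, for
\[
I(n_1,\dots,n_h)=\int_0^1\prod_{i=1}^h\psi\Big(\frac{Mt}{n_i}\Big)\,dt.
\]
The integrand has total variation at most $2^{1-h}\cdot2hM\le2M$ on
$\mathbb R/\mathbb Z$. The Riemann sum thus differs from $I$ by at most $2M/q$,
which accounts for the second term of the bound.

The integral $I$ is the mean value of the periodic function
$\prod_i\psi(x/n_i)$. Suppose that $p$ divides exactly one of the $n_i$, say
$p^e\,\|\,n_1$. Averaging over the translations $x\mapsto x+jM/p^e$ and using
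\eqref{dist}, we obtain
\[
I(n_1,\dots,n_h)=p^{-e}I(n_1/p^e,n_2,\dots,n_h).
\]
Hence $|I|$ is at most the product of $1/p$ over the primes that divide exactly
one $n_i$. Summing over all $h$-tuples of positive integers gives
\[
\sum_{n_1,\dots,n_h}c(n_1)\cdots c(n_h)\,|I(n_1,\dots,n_h)|
\le\prod_p\Big((1+\beta_p)^h-h\beta_p+\frac{h\beta_p}p\Big).
\]
Each factor is at most $(1+\beta_p)^h$. When $h\beta_p\le1$ it is also at most
$1+h\beta_p/p+h^2\beta_p^2$, and the lemma follows.
\end{proof}

\subsection{Error due to the terms of intermediate size.}
Let $N=N_j$ with $0\le j<J$, so that $N\le q^{1/8}$, and consider the part of
$\Err_2$ with $N<n\le N^2$. Let $h$ be the largest even integer not exceeding
$\log q/(4\log N)$. Then
\[
h\ge2,\qquad q^{1/8}\le N^h\le q^{1/4},\qquad h\le\LL^{-3}\log q.
\]
Put $\eta=1/\LL$, and apply Lemma \ref{moment} to sums of length $N^2$, with
\[
c(n)=g(n)n^{\eta-1},\qquad A=2N^{-\eta},\qquad T=\log^2q.
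\]
Here $\beta_p\ll p^{\eta-1}$ and $T^\eta=e^2$. It follows that
$\prod_{p\le T}(1+\beta_p)\le\LL^{O(1)}$, that $h\beta_p\le1$ for $p>T$, and that
the sum over $p>T$ in the lemma is $O(h^2/T)=O(1)$. Also
$\sum|b(n)|\le H(N^2)\ll\log q$.

By Markov's inequality, the proportion of $k$ for which this part of $\Err_2$
exceeds $\LL^{-2}$ in absolute value is at most
\[
\big(N^{-\eta}\LL^{O(1)}\big)^h+2q^{-1/2}(\log q)^{2h}
\le N^{-\eta h/2}+q^{-1/3}\le2q^{-1/(16\LL)},
\]
where we have used $N^\eta\ge\exp(\LL^2)$. Summing over the $J\le2\LL$ values of
$j$, we conclude that
\begin{equation}\label{E2}
|\Err_2(k)|\le2/V\quad\text{outside a set of proportion at most }q^{-1/(20\LL)}.
\end{equation}

\subsection{Error due to the large prime factors.}
Let $h$ be an even integer with $2y\le h\le3y$. By \eqref{sizes} we have
$N_0^h\le q^{1/4}$ and $(\log q)^{2h}\le q^{1/8}$. Put $\lambda=V^{5/2}$, and
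apply Lemma \ref{moment} to $\Err_3$ with
\[
c(n)=\frac{g(n)}n\,\lambda^{\#\{p\mid n\colon p>Y\}},\qquad A=2/\lambda,\qquad
T=Y.
\]
This is permissible because every $n$ in $\Err_3$ has a prime factor exceeding
$Y$. We have $\prod_{p\le Y}(1+\beta_p)=H(Y)/\kappa\ll V$. For $p>Y$ we have
$\beta_p\le2\lambda/p$, so that $h\beta_p\le1$, and the sum over $p>Y$ is
$O(h^2\lambda^2/Y)=O(h)$.

The first term in the lemma is therefore at most $(BV^{-3/2})^h$ for an absolute
constant $B$. By Markov's inequality, the proportion of $k$ with
$|\Err_3(k)|>1/V$ is at most $(BV^{-1/2})^h+2q^{-3/4}(\log q)^{2h}$. Since $V$ is
large,
\begin{equation}\label{E3}
|\Err_3(k)|\le1/V\quad\text{outside a set of proportion at most }
e^{-4y}+q^{-1/2}.
\end{equation}

\subsection{Conclusion.}
Combining \eqref{decomp} with \eqref{E1}, \eqref{E2}, and \eqref{E3}, and
recalling \eqref{sizes}, we see that
\begin{equation}\label{close}
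|S(k)-X(x_k)|\le5/V\quad\text{outside a set of proportion at most }e^{-3y}.
\end{equation}

It remains to pass from the points $x_k$ to the uniform distribution. Both $X$
and $\Delta$ are linear on each interval $(a,a+1)$. A set of the form
$\{X>\frac12e^\gamma U,\ \Delta\ge\omega\}$ is thus a union of at most $Q$
subintervals of $(0,Q)$. The points $x_k$ are precisely the multiples of $Q/q$
in $(0,Q)$, and none of them is an integer. Hence
\begin{equation}\label{sample}
\frac1q\#\big\{k\colon X(x_k)>\tfrac12e^\gamma U,\ \Delta(x_k)\ge\omega\big\}
=\Pr\big(X>\tfrac12e^\gamma U,\ \Delta\ge\omega\big)+O(Q/q),
\end{equation}
and $Q/q\le e^{-3y}$. We take $\omega=0$ and $U=V\pm10/V$, and apply
\eqref{close} and Theorem \ref{model}. The result is
\begin{equation}\label{final}
\exp\big(-y(1+O(1/V))\big)\le\frac1q\#\big\{k\colon S(k)>\tfrac12e^\gamma V\big\}
\le\exp\big(-y(1+O(\rho))\big).
\end{equation}
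Since $k\mapsto2k$ permutes the nonzero residues modulo $q$, this proves Theorem
\ref{tail} for both $C$ and $D$.\qed

\section{Proofs of Theorems 2 and 3.}

Theorem \ref{max} is obtained by averaging over an arithmetic progression. This
method was used by Erd\H os and Shapiro \cite{ES} for the error term in the sum
of $\phi(n)$, and by P\'etermann \cite{P} for the sum of divisors.

\begin{proof}[Proof of Theorem \ref{max}]
Fix $0<\epsilon<1/10$, and let $t=(\frac12-3\epsilon)\log q$, so that
$Q_t\le q^{1/2-2\epsilon}$ for large $q$. Put $K=\lfloor q^{1/2+\epsilon}\rfloor$.
We average $S(k)$ over the integers $k=jQ_t$ with $1\le j\le K$, all of which
satisfy $k\le q^{1-\epsilon}$. By Lemma \ref{trunc} and the Cauchy--Schwarz
inequality, the terms of \eqref{series} with $n>q^{1/2}$ contribute
\[
\ll\Big(\frac qK\cdot\frac{q^{\epsilon/2}}{q^{1/2}}\Big)^{1/2}\ll q^{-\epsilon/4}
\]
to this average.

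For $n\le q^{1/2}$ we have $\{k\bar n/q\}=(r+k/q)/n$, where $0\le r<n$ is
determined by $rq+k\equiv0\bmod n$. Let $d=(n,Q_t)$. As $j$ runs through $n/d$
consecutive integers, $r$ runs once through the multiples of $d$ in $[0,n)$. The
average of $-\psi(k\bar n/q)$ is therefore
\[
\frac d{2n}+O\Big(q^{-\epsilon}+\frac nK\Big)=\frac d{2n}+O(q^{-\epsilon}).
\]
The main terms are all positive, and we keep those with $n\mid Q_t$. By
\eqref{mertens} and \eqref{powers}, the average of $S(k)$ is at least
\[
\frac12\sum_{n\mid Q_t}w(n)-o(1)
=\frac{e^\gamma}2\Big(\log\log q+\log\big(\tfrac12-3\epsilon\big)\Big)-o(1).
\]
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

For Theorem \ref{structure} we return to the notation of Section 2.2. The bound
\eqref{upper} says that $\Delta$ is usually small when $X$ is large. The next
lemma converts this into divisibility.

\begin{lemma}\label{rigid}
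There are absolute constants $c,\omega_0>0$ with the following property. If $V$
is sufficiently large and $\Delta(a+\theta)\le\omega_0$, then
\[
\delta_p(a+\theta)\ge c\,\frac{\log p}p
\]
for every prime $p\le y$ such that $g(p)\ne0$ and $p\nmid a$.
\end{lemma}

\begin{proof}
We first show that there is an absolute constant $c>0$ such that
\begin{equation}\label{spread}
\sum_{P(m)<p}w(m)\Big\{\frac{a\bar m}p\Big\}\ge2c\log p
\qquad\text{whenever }p\nmid a.
\end{equation}
For bounded $p$ the term $m=1$ suffices, so let $p$ be large. The sum of $1/m$
over the odd squarefree $m$ in $(p,p^{5/4}]$ is $\pi^{-2}\log p+O(1)$. Those $m$
with a prime factor $\ell\ge p$ contribute at most
\[
\sum_{p\le\ell\le p^{5/4}}\frac{1+\frac14\log p}\ell
=\tfrac14\log\tfrac54\,\log p+O(1).
\]
Those coprime to $p$ with $\{a\bar m/p\}<1/20$ lie in at most $p/20$ residue
classes, and so contribute at most $\frac1{80}\log p+O(1)$. Now
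$\pi^{-2}-\frac14\log\frac54-\frac1{80}>0.03$, and $w(m)\ge1/m$ for odd
squarefree $m$. This proves \eqref{spread}.

Let $p$ be as in the statement. If $m\mid(a,Q)$ and $P(m)<p$, then $pm\mid Q$,
and we have $\{(a+\theta)/(pm)\}\ge\{a\bar m/p\}$ and $w(pm)\ge w(m)/p$. Let
$\xi_p$ be the sum of $\ell^{-e}$ over the prime powers with
\[
\ell<p,\qquad g(\ell^e)\ne0,\qquad \ell^e\nmid(a,Q).
\]
By \eqref{local}, the integers $m\nmid(a,Q)$ contribute at most $2\xi_pH(p)$ to
\eqref{spread}. Therefore
\[
p\,\delta_p\ge2c\log p-2\xi_pH(p).
\]
Since $H(p)\ll\log p$, there is an absolute constant $\xi>0$ such that the
conclusion of the lemma holds for $p$ as soon as $\xi_p\le3\xi$.

We verify this inequality by induction on $p$, using
$\sum_{\ell\le y/2}\delta_\ell\le2\Delta\le2\omega_0$. Choose $n_0$ so that the
sum of $\ell^{-e}$ over all $\ell^e>n_0$ with $e\ge2$ is at most $\xi$. We may
assume that $n_0\le y/2$. If a prime power $n=\ell^e\le n_0$ has $g(n)\ne0$ and
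$n\nmid a$, then
\[
\delta_\ell\ge w(n)\{(a+\theta)/n\}\ge n_0^{-2},
\]
which is impossible once $2\omega_0<n_0^{-2}$. Thus the terms with $e\ge2$
contribute at most $\xi$ to $\xi_p$. The primes $\ell>y/2$ contribute $O(1/V)$,
which is at most $\xi$. Finally, each prime $\ell\le y/2$ counted in $\xi_p$
satisfies $1/\ell\le\delta_\ell/(c\log2)$ by the induction hypothesis. These
primes contribute at most $2\omega_0/(c\log2)$, which is at most $\xi$ if
$\omega_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $B$ be a large absolute constant. We apply \eqref{close}, \eqref{sample},
and \eqref{upper} with $U=V-10/V$ and $\omega=B\rho$. They show that the residues
with $S(k)>\frac12e^\gamma V$ and $\Delta(x_k)\ge B\rho$ have proportion at most
$\exp(-y(1+2\rho))$. By the lower bound in \eqref{final}, these make up a
fraction at most $e^{-\rho y}$ of all $k$ with $S(k)>\frac12e^\gamma V$.

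For each of the other $k$ we have $\Delta(x_k)<B\rho\le\omega_0$. Write
$x_k=Qu/q=a+\theta$. Then $\theta=k/q$ and $qa+k=Qu$, so a prime $p\le y$ divides
$a$ if and only if it divides $k$. Lemma \ref{rigid} and the definition of
$\Delta$ now give
\[
\frac kq+c\sum_{\substack{p\le y,\ p\nmid k\\ g(p)\ne0}}
\Big(1-\frac py\Big)\frac{\log p}p\le B\rho.
\]
Hence $k\ll\rho q$. Moreover, the sum of $(\log p)/p$ over the primes appearing
here with $p\le(1-\sqrt\rho)y$ is $O(\sqrt\rho)$. By the prime number theorem,
the same bound holds for the sum over all primes in $((1-\sqrt\rho)y,y]$. This
proves the theorem for $D$.

For $C$ we have $S(k)=C(2k)$, and the condition $g(p)\ne0$ excludes only $p=2$.
Since $k\le B\rho q<q/2$, the least positive residue of $2k$ is the even integer
$2k$ itself. It has the same odd prime factors as $k$, and so satisfies both
assertions.
\end{proof}

\section{Remarks and Open Problems.}

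We close with three questions that our methods do not answer.

\medskip\noindent{\it The largest bias.}
Lemke Oliver and Soundararajan \cite{LS2} also suggested that
$C(k)\le(\frac12e^\gamma+\epsilon)\log\log q$ for every $k$. We have not proved
this. The estimates of Section 3 allow an exceptional set of residues, and they
say nothing about $C(k)$ on that set. If the formula of Theorem \ref{tail}
remained valid until $\Psi_q(V)$ reached $1/q$, we would have
\[
\max_kC(k)=\tfrac12e^\gamma\log\log q+o(1).
\]
This is only a heuristic, but it suggests that the term $\log2$ in Theorem
\ref{max} can be removed.

\medskip\noindent{\it A secondary term.}
The two sides of \eqref{final} have relative errors $O(1/V)$ and
$O((\log V)^2/V)$ in the exponent. Does
$V\big(1+e^{-V}\log\Psi_q(V)\big)$ tend to a limit as $V\to\infty$ in the range
\eqref{range}? For $n/\phi(n)$ the corresponding limit is zero, by Weingartner's
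theorem \cite{W}. In our problem the primes $p\asymp e^V$ that do not divide $k$
still influence $C(k)$, so we would expect a nonzero limit. Finding it would
seem to require an asymptotic version of Lemma \ref{key}.

\medskip\noindent{\it Composite moduli.}
We have assumed throughout that $q$ is prime. For composite $q$, the formula for
$c_2(q;a,b)$ in \cite{LS1} involves characters to moduli dividing $q$. Theorem
\ref{structure} suggests that the size of the extreme biases will then depend on
which small primes divide $q$, and it would be interesting to determine this
dependence.

\end{document}
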